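\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\hp}{\widehat\psi}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\title{Nonasymptotic Confidence Intervals for Treatment Effects\\ under Unknown Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a completely randomized experiment with $n$ units, bounded outcomes and treated fraction $\pi\le1/2$, finite-sample confidence intervals of width $O(1/\sqrt{n\pi})$ are known when units do not interfere. We remove this assumption. Units may interfere arbitrarily along an unknown network, of which we assume only that its average degree is at most $d$. We give an explicit interval with effective sample size of order $n\pi/(1+\pi d)$. We then find the best constant: as the width tends to zero, Hoeffding's bound holds to first order with variance $1/(4n\pi(1-\pi))+d/n$. A matching lower bound holds for every interval and every design that treats $n\pi$ units.
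\end{abstract}

\section{Introduction}

A confidence interval is \emph{nonasymptotic} if its coverage is at least $1-\alpha$ at every sample size. Suppose that $n\pi$ of $n$ units are treated, where $\pi\le1/2$, and that outcomes lie in $[0,1]$. Write $L=\log(2/\alpha)$. A direct use of Hoeffding's inequality \cite{hoeffding} gives an interval for the average treatment effect with width of order $1/\sqrt{n\pi^2}$ \cite{aronow,ding}. Sandoval, Balakrishnan, Feller, Jordan and Waudby-Smith \cite[Theorem 3.1]{sandoval} showed that under complete randomization the half-width
\begin{equation}\label{eq:source}
\sqrt{\frac{2L}{n\pi}}
\end{equation}
suffices when $1/\pi$ is an integer, with corrections otherwise. They also proved that the effective sample size $n\pi$ is optimal. Freidling \cite{freidling} has since obtained intervals that are shorter for moderate $\pi$, as well as empirical Bernstein intervals. Serfling's inequality \cite{serfling} can also be used to lower the constant in \eqref{eq:source}.

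All of these results assume that no unit's treatment affects another unit's outcome. Finite-sample intervals are available when interference stays within known groups \cite{tchetgen}, and sharpening them is raised as a problem in \cite{sandoval}. For unknown interference, the closest earlier work is that of S\"avje, Aronow and Hudgens \cite{savje}. They obtain convergence rates and intervals based on Chebyshev's inequality, with $\pi$ bounded away from zero. Their measure of interference counts pairs of units with a common influence. It can be of order $d^2$ in a network of degree $d$, and it takes its maximal value as soon as one unit influences all the others.

This leaves open how much interference the effective sample size $n\pi$ can withstand. We show that, for an unknown network of average degree $d$, the answer is determined by
\begin{equation}\label{eq:V}
V:=\frac1{4n\pi(1-\pi)}+\frac dn .
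\end{equation}
Thus interference does not change the order of the optimal width until $d$ exceeds $1/\pi$, the point at which an average unit has one treated neighbor.

Theorem~\ref{thm:explicit} gives an explicit interval with half-width of order $\sqrt{VL}$. At $d=0$ it equals \eqref{eq:source}, for every $\pi$. Theorem~\ref{thm:sharp}, our main result, reduces the half-width to $(1+o(1))\sqrt{2VL}$ whenever $VL\to0$. It puts no condition on the largest degree, on the form of the spillovers, or on the relative rates of $\pi$, $d$ and $\alpha$. Theorem~\ref{thm:lower} shows that the constant in this half-width cannot be improved as $\alpha\to0$. When $d$ bounds all in-degrees or all out-degrees, we obtain matching constants at every level $\alpha\le1/2$.

\section{Preliminaries}

Each unit $i\in[n]$ has a fixed potential outcome function $y_i:\{0,1\}^n\to[0,1]$. We observe the assignment $Z\in\{0,1\}^n$ and the outcomes $Y_i=y_i(Z)$. For $j\ne i$, draw an \emph{arrow} $j\to i$ if changing $z_j$ alone changes $y_i(z)$ for some $z$.

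\begin{assumption}[Average degree]\label{ass}
There are at most $nd$ arrows.
\end{assumption}

The analyst knows the bound $d$ but not the arrows. The case $d=0$ is the design-based setting of \cite{sandoval}. Our target is the average effect of changing one unit's treatment while the others keep the treatments they received:
\[
\psi:=\frac1n\sum_{i=1}^n\big\{y_i(1,Z_{-i})-y_i(0,Z_{-i})\big\}.
\]
This is the assignment-conditional average treatment effect of \cite{savje}. It is random in general, and it is the usual sample average treatment effect when $d=0$. Remark~\ref{rem:other} treats nonrandom targets.

\subsection{Complete randomization}

Fix an integer $1\le k\le n/2$ and put $\pi=k/n$ and $q=1-\pi$. Under complete randomization, $Z$ is uniform over the vectors with $k$ ones. The Horvitz--Thompson estimator is then the difference in means,
\[
\hp:=\frac1k\sum_iZ_iY_i-\frac1{n-k}\sum_i(1-Z_i)Y_i .
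\]
Define $u_i(z)=q\,y_i(1,z_{-i})+\pi\,y_i(0,z_{-i})-1/2$. Checking the cases $Z_i=0$ and $Z_i=1$ gives
\begin{equation}\label{eq:S}
\hp-\psi=\frac S{kq},\qquad S:=\sum_{i=1}^n(Z_i-\pi)\,u_i(Z).
\end{equation}
Here $|u_i|\le1/2$, the function $u_i$ does not depend on $z_i$, and it depends on $z_j$ only if $j\to i$. Our upper bounds use nothing else about the $u_i$. In particular, \eqref{eq:S} implies $|\hp-\psi|\le1$.

\subsection{Paired complete randomization}\label{sec:pairs}

We use a variant of the mini-batches of \cite{sandoval}, purely as a device in the analysis. Given $Z$, match the treated units to distinct control units uniformly at random. Write the resulting unordered pairs as $\{a_t,b_t\}$ with $a_t<b_t$, and put $\epsilon_t=Z_{a_t}-Z_{b_t}$. By symmetry, the pairs form a uniformly random family of $k$ disjoint pairs. Given the pairs, the $\epsilon_t$ are independent uniform signs and they determine $Z$. Each control is matched with probability $\pi/q$, so
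\begin{equation}\label{eq:pair}
\frac Sq=\E[R\mid Z],\qquad R:=\sum_{t=1}^k\epsilon_t\big(u_{a_t}(Z)-u_{b_t}(Z)\big).
\end{equation}

\section{Confidence Intervals with the Optimal Effective Sample Size}

\subsection{An explicit Hoeffding-style confidence interval}

\begin{theorem}\label{thm:explicit}
Under Assumption~\ref{ass} and complete randomization, for all $n,k,d$ and $\alpha\in(0,1)$, the interval
\[
\left[\hp\pm\left(\sqrt{2L\Big(\frac1{n\pi}+\frac{2d}n\Big)}+\frac{(8L+10)\,d}{n}\right)\right]
\]
contains $\psi$ with probability at least $1-\alpha$.
\end{theorem}

The second term vanishes when $d=0$. It is always at most six times the square of the first.

\begin{proof}[Proof sketch]
Condition on the pairs in \eqref{eq:pair}. Integration by parts shows that $R$ is sub-Gaussian, with variance proxy $k$ plus half the number of arrows between pairs. An arrow counts only if both of its ends are matched, which has probability about $4\pi^2$. This is the source of the term $d/n$, in place of $d/(n\pi)$. The number of such arrows can have very heavy tails, so we discard a few pairs to keep it small. The total cost is bounded by a sum over vertex-disjoint arrows, whose expectation involves only the total number of arrows. Details are in Appendix~\ref{app:explicit}.
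\end{proof}

\subsection{Confidence intervals with sharp constants}

Let $c_\alpha=\Phi^{-1}(1-\alpha/2)$, and recall $V$ from \eqref{eq:V}.

\begin{theorem}\label{thm:sharp}
There is a universal function $\varepsilon$, with $\varepsilon(t)\to0$ as $t\downarrow0$, such that the following holds under complete randomization for all $n,k,d$ and $\alpha\in(0,1/2]$.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{ass},
\[
\PP\Big(|\hp-\psi|\le\big(1+\varepsilon(VL)\big)\sqrt{2VL}\Big)\ge1-\alpha .
\]
\item[(ii)] If every unit receives at most $d$ arrows, or every unit sends at most $d$ arrows, then
\[
\PP\Big(|\hp-\psi|\le\big(1+\varepsilon(VL)\big)\,c_\alpha\sqrt V\Big)\ge1-\alpha .
\]
\end{enumerate}
\end{theorem}

We do not compute $\varepsilon$. If no unit is incident to more than $D$ arrows, the proof also gives the half-width $\sqrt{2VL}+CL\{1/(n\pi)+D/n\}$ for a universal constant $C$.

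\begin{proof}[Proof sketch]
For networks without very large degrees, two rounds of exchanging a treated unit with a control give $\E[Sg(S)]\approx\E[Tg'(S)]$, where $T\le(kq)^2V$ pointwise. For a general network, we find a gap in the degree sequence. We subsample the units above the gap so sparsely that the sampled units see only a vanishing fraction of those below it. The two groups can then be exposed one after the other, and their variances add. Details are in Appendices~\ref{app:bounded} and~\ref{app:sharp}.
\end{proof}

\begin{remark}[The degree condition in (ii) is needed]\label{rem:four}
Let $\pi=1/2$, $d\to\infty$ and $d=o(n)$. Take four disjoint groups of size $m=\lfloor\sqrt{nd}/2\rfloor$. For $i$ in group $c$, set $y_i(z)=\{1+(2z_i-1)(-1)^{j_c(z)}\}/2$, where $j_c(z)$ is the number treated in the group. Set all other outcomes to $1/2$. Assumption~\ref{ass} holds, $\psi=0$, and $\hp=(m/n)\sum_c(-1)^{j_c(Z)}$. The four signs are asymptotically independent and uniform. Hence $|\hp|=(2+o(1))\sqrt V$ with probability tending to $1/8$, and the interval in (ii) fails at $\alpha=0.05$.
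\end{remark}

\begin{remark}[Other designs and targets]\label{rem:other}
(a) Bernoulli randomization, conditioned on the number treated, is complete randomization. Both theorems therefore apply with the realized treated fraction. One swaps the arms if that fraction exceeds $1/2$, and reports $[-1,1]$ if an arm is empty.

(b) If every unit sends at most $d$ arrows, Lemma~\ref{lem:read} and Hoeffding's lemma give $|\psi-\E\psi|\le2\sqrt{dL/n}$ with probability at least $1-\alpha$. Widening by this amount yields a $(1-2\alpha)$-interval of the same order for the expected effect $\E\psi$ studied in \cite{savje}.

(c) Suppose the $y_i$ are independent random functions that respect a fixed network and are independent of $Z$. Apply the theorems to the functions $\E y_i$, and Hoeffding's inequality conditionally on $Z$. Widening by $\sqrt{L/(2n\pi q)}$ then yields a $(1-2\alpha)$-interval for the effect defined by the $\E y_i$. In the i.i.d.\ model without interference, this last term alone is a valid half-width at level $1-\alpha$.
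\end{remark}

\section{Information-Theoretic Lower Bounds}

The lower bound uses only a simple kind of interference. For an integer $d\ge0$, let $\mathcal Y_d$ be the class of potential outcomes for which the units can be partitioned into groups of size at most $d+1$, with no arrows between groups. The partition is unknown.

\begin{theorem}\label{thm:lower}
Consider any sequence of $(n,k,d,\alpha)$ with $d$ an integer, $\alpha\le1/2$ and $VL\to0$. Let $Z$ have any distribution on the vectors with $k$ ones. Let $\cC$ be any interval, possibly randomized, such that $\PP(\psi\in\cC)\ge1-\alpha$ for all $y\in\mathcal Y_d$. Then
\[
\sup_{y\in\mathcal Y_d}\E|\cC|\ge(2-o(1))\,c_\alpha\sqrt V .
\]
\end{theorem}

The proof, in Appendix~\ref{app:lower}, uses outcomes that depend on the parity of the number treated in a group, so that each group reveals only one bit. The class $\mathcal Y_d$ satisfies all the hypotheses of Theorem~\ref{thm:sharp}, and $c_\alpha\sim\sqrt{2L}$ as $\alpha\to0$. This gives the following conclusion.

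\begin{corollary}
In the regime of Theorem~\ref{thm:lower}, minimize the worst-case expected length over all designs that treat $k$ units and all valid intervals. Under either degree condition of Theorem~\ref{thm:sharp}(ii), the minimum is $(2+o(1))c_\alpha\sqrt V$. Under Assumption~\ref{ass} alone, it is $(2+o(1))\sqrt{2VL}$ when $\alpha\to0$. In both cases it is attained by complete randomization and an interval centered at $\hp$.
\end{corollary}

\section{Discussion}

The effective sample size $n\pi$ of \cite{sandoval} survives unknown interference of average degree up to order $1/\pi$, and \eqref{eq:V} gives the cost of interference with its exact constant. At $d=0$, our upper bounds agree to first order with what Serfling's inequality and the finite-population central limit theorem provide. What is new in them is the case $d>0$.

Central limit theorems under interference have been proved in several settings \cite{chin,liwager,he}. Sharp minimax risks without interference are studied in \cite{sudijono}. Minimax estimation on a known network is studied in \cite{kandiros,karwa}; the direct effect in \cite{kandiros} holds all other units at control, and so differs from $\psi$.

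Two gaps remain. First, the function $\varepsilon$ is not explicit, so Theorem~\ref{thm:explicit} is the version that can be used as it stands. Second, for fixed $\alpha$ and under Assumption~\ref{ass} alone, we only locate the optimal constant between $c_\alpha$ and $\sqrt{2L}$. Remark~\ref{rem:four} shows that intervals of fixed width centered at $\hp$ cannot always reach $c_\alpha$.

\appendix
\section{Proofs of confidence intervals}

Throughout, $C$ denotes a universal constant that may change from line to line. Let $N(A)$ be the number of arrows with both ends in $A$, and let $N=N([n])$. Let $\deg(i)$ count the arrows entering or leaving $i$. Write
\[
S_A=\sum_{i\in A}(Z_i-\pi)u_i,\qquad \Xi_A=\sum_{i\in A}(Z_i-\pi),\qquad Z^A=\prod_{i\in A}Z_i .
\]
Note that $\E Z^A\le\pi^{|A|}$. The properties of the $u_i$ listed after \eqref{eq:S} are preserved when we change their sign, fix some coordinates, or swap the two arms.

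\subsection{The explicit interval}\label{app:explicit}

The first lemma combines the differential inequality method of \cite{chatterjee} with an exponential form of the deletion method of \cite{janson}.

\begin{lemma}\label{lem:signs}
Let $\epsilon_1,\dots,\epsilon_r$ be independent uniform signs, and let $\cG$ be a directed multigraph on $[r]$ without loops. Let $f_t(\epsilon)\in[-1,1]$. Suppose that, for all $s$ and $t$, flipping $\epsilon_s$ changes $f_t$ by at most $\gamma$ times the number of arrows $s\to t$. Then for $\theta>0$,
\[
\E\exp\Big(\theta\sum_t\epsilon_tf_t\Big)\le e^{r\theta^2/2}\cM(\cG),\qquad
\cM(\cG):=\sum_H\zeta^{|H|},\qquad \zeta:=\frac{\gamma\theta e^\theta(e^\theta-1)}4,
\]
where $H$ ranges over all sets of vertex-disjoint arrows, including the empty set.
\end{lemma}

\begin{proof}
\textbf{Step 1: Integration by parts.} Put $R=\sum_t\epsilon_tf_t$. Let $\Delta_t$ be half the change in $R$ when $\epsilon_t$ goes from $-1$ to $1$. Then $|\Delta_t|$ is at most $1$ plus $\gamma/2$ times the out-degree of $t$. Since $f_t$ and $\Delta_t$ do not depend on $\epsilon_t$,
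\[
\E[Re^{\theta R}]=\sum_t\E\big[f_t\tanh(\theta\Delta_t)e^{\theta R}\big]\le\theta\big(r+\gamma|\cG|/2\big)\E e^{\theta R},
\]
where $|\cG|$ is the number of arrows. Integrating gives $\log\E e^{\theta R}\le r\theta^2/2+c|\cG|$, with $c=\gamma\theta^2/4$. For any $U\subseteq[r]$, we may first bound the terms in $U$ by one and condition on their signs. Hence
\[
\log\E e^{\theta R}\le r\theta^2/2+g(\cG),\qquad g(\cG):=\min_U\big\{\theta|U|+c\,|\cG-U|\big\}.
\]

\textbf{Step 2: Bounding the cost of deletion.} We show by induction that $\cM(\cG)\ge e^{g(\cG)}$. This is clear if there are no arrows. Otherwise let $s$ have maximal total degree $\Delta$, and put $x=\min(\theta,c\Delta)$. Removing a vertex of degree at most $\Delta$ lowers $g$ by at most $x$. Summing over the arrows at $s$, with $t$ denoting the other end,
\[
\cM(\cG)=\cM(\cG-s)+\zeta\sum\cM(\cG-s-t)\ge e^{g(\cG)}\big(e^{-x}+\zeta\Delta e^{-2x}\big).
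\]
The function $e^x(e^x-1)/x$ is increasing, so $\zeta\Delta=c\Delta\,e^\theta(e^\theta-1)/\theta\ge e^x(e^x-1)$. The last bracket is therefore at least one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
\textbf{Step 1: Conditioning on the pairs.} Let $I$ be the number of pairs that contain an arrow. Bound their terms in \eqref{eq:pair} by one, and condition on their signs. Let $\cG$ be the multigraph induced by the arrows on the remaining pairs. Lemma~\ref{lem:signs} with $\gamma=1$ gives
\[
\E[e^{\theta R}\mid\text{pairs}]\le e^{k\theta^2/2}\,\big(1+(e^\theta-1)\big)^I\,\cM(\cG).
\]

\textbf{Step 2: Averaging over the pairs.} Expand the last two factors. A term with weight $(e^\theta-1)^r\zeta^s$ is specified by $r$ arrows that each form a pair, together with $s$ arrows whose ends lie in $2s$ further pairs. There are at most $N^{r+s}/(r!\,s!)$ choices of these vertex-disjoint arrows. Each choice occurs with probability at most
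\[
\prod_{j=0}^{r-1}\frac{2(k-j)}{(n-2j)(n-2j-1)}\cdot\Big(\frac{2(k-r)}{n-2r}\Big)^{2s}\le\Big(\frac{2e\pi}n\Big)^r(2\pi)^{2s}.
\]
Here we used $2(k-j)/(n-2j)\le2\pi$ and $\prod_{j<r}(n-2j-1)\ge(n/e)^r$. The latter holds because, by concavity, the average of the numbers $\log(n-2j-1)$ is at least the mean of $\log$ on $[n-2r,n]$, and hence at least its mean on $[0,n]$. Summing over $r$ and $s$, and applying Jensen's inequality to \eqref{eq:pair}, we obtain
\begin{equation}\label{eq:mgf}
\log\E e^{\theta S/q}\le\frac{k\theta^2}2+\pi^2N\theta e^\theta(e^\theta-1)+\frac{2e\pi N}n(e^\theta-1).
\end{equation}

\textbf{Step 3: Markov's inequality.} Put $h=\sqrt{2L(1+2\pi d)/k}$. If $h\ge1$, there is nothing to prove. Otherwise take $\theta=h/(1+2\pi d)<1$. By \eqref{eq:mgf}, with probability at least $1-\alpha/2$,
\[
\hp-\psi\le\Big(\frac L{k\theta}+\frac\theta2+\pi d\theta\Big)+\pi d\,(e^{2\theta}-e^\theta-\theta)+\frac{2ed}n\cdot\frac{e^\theta-1}\theta .
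\]
The first bracket equals $h$. The second term is at most $4\pi d\theta^2\le8Ld/n$. The third is at most $2e(e-1)d/n\le10d/n$. Replacing $u_i$ by $-u_i$ gives the other tail.
\end{proof}

\begin{lemma}[Partial sums]\label{lem:partial}
For any $0\le k\le n$, any $A\subseteq[n]$ and $|\theta|\le1$,
\[
\E e^{\theta S_A}\le C\exp\big\{C\theta^2\big(\pi|A|+\pi^2N(A)\big)\big\}.
\]
\end{lemma}

\begin{proof}
For $A=[n]$ and $1\le k\le n/2$, this follows from \eqref{eq:mgf}, since $|\theta|\pi N/n\le|\theta|\pi\sqrt N\le1+\theta^2\pi^2N$. For $k>n/2$, swap the arms. If $k\in\{0,n\}$, then $S=0$.

For general $A$, let $k_A$ be the number treated in $A$. Hoeffding's comparison of sampling with and without replacement \cite[Theorem 4]{hoeffding} gives $\E e^{\theta\Xi_A}\le\exp\{\pi|A|(e^\theta-1-\theta)\}$. Thus $\E e^{|\theta\Xi_A|}\le2e^{\theta^2\pi|A|}$.

Given $Z_{A^c}$, the set $A$ is completely randomized. Centering at $k_A/|A|$ instead of $\pi$ changes $S_A$ by at most $|\Xi_A|$. So the case already proved bounds the contribution of the event $\{k_A\le8\pi|A|\}$. On its complement, $|\theta S_A|\le(k_A+\pi|A|)/2\le k_A-3.5\pi|A|$. The complement therefore contributes at most $e^{(e-1-3.5)\pi|A|}\le1$.
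\end{proof}

\subsection{Networks of bounded degree}\label{app:bounded}

In this subsection, $\deg(i)\le D$ for all $i$. Put $b=1+\pi D$, and let $v$ be any number with $v\ge kq/4+\pi^2q^2N$.

\begin{proposition}\label{prop:bounded}
For $0\le\lambda\le1/(30b)$ and $x\ge0$,
\begin{align}
\log\E e^{\lambda S}&\le v\lambda^2/2+Cb\lambda(1+v\lambda^2),\label{eq:bern}\\
\PP(|S|>x\sqrt v)&\le2\big(1-\Phi(x)\big)+C(b^2/v)^{1/8}.\label{eq:gauss}
\end{align}
\end{proposition}

Taking $v=(kq)^2V$ and $\lambda=\min\{\sqrt{2L/v},1/(30b)\}$ in \eqref{eq:bern} gives the half-width stated after Theorem~\ref{thm:sharp}.

We need two lemmas. Let $O_j=\{l:j\to l\}$ and $O(U)=\bigcup_{j\in U}O_j$. Define
\[
X_U=|U|+\sum_{l\in O(U)\setminus U}|Z_l-\pi| .
\]
Changing the coordinates in $U$ changes $S$ by at most $X_U$. Moreover, $X_U$ increases with $U$. Put $m(\lambda)=\E e^{\lambda S}$, and let $\QQ$ have density $e^{\lambda S}/m(\lambda)$ with respect to $\PP$. The first lemma shows that treated units do not cluster under $\QQ$. It is modeled on the bounds for correlation functions in \cite{ruelle}.

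\begin{lemma}\label{lem:tilt}
For $0\le\lambda\le1/(30b)$, $F\subseteq U$ and $0\le t\le1$,
\begin{equation}\label{eq:tilt}
\E_\QQ\big[Z^Fe^{tX_U}\big]\le(2\pi)^{|F|}e^{5tb|U|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa(\lambda)=\max_{F\ne\emptyset}(\E_\QQ Z^F)^{1/|F|}/\pi$. This is continuous in $\lambda$, and $\kappa(0)\le1$. Suppose that $\kappa(\lambda)\le2$. We have $X_U\le b|U|+\sum_{l\in O(U)\setminus U}Z_l$. Expanding $\prod_l(1+(e^t-1)Z_l)$ and using $e^t-1\le2t$ bounds the left side of \eqref{eq:tilt} by $(2\pi)^{|F|}e^{tb|U|}(1+4\pi t)^{D|U|}$. So \eqref{eq:tilt} holds.

Now fix $F$ of size $r$. The average of $\E_\QQ Z^{F'}$ over sets $F'$ of size $r$ is $\binom kr/\binom nr\le\pi^r$. Choose $F'$ with $\E_\QQ Z^{F'}\le\pi^r$, and put $U=F\cup F'$. Apply a permutation of $U$ that carries $F$ to $F'$. By exchangeability under $\PP$, Cauchy--Schwarz and \eqref{eq:tilt},
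\[
\E_\QQ Z^F\le\E_\QQ\big[Z^{F'}e^{\lambda X_U}\big]\le\pi^{r/2}\big((2\pi)^re^{20\lambda br}\big)^{1/2}.
\]
Thus $\kappa(\lambda)\le2$ implies $\kappa(\lambda)\le\sqrt2\,e^{1/3}<2$. By continuity, $\kappa(\lambda)<2$ on the whole range.
\end{proof}

Since $X_U\le2b\,e^{X_U/(2b)}$, it follows that for $F\subseteq U$, $|U|\le4$ and $s\in\{0,1\}$,
\begin{equation}\label{eq:mom}
\E\big[Z^FX_U^s\,e^{\lambda S+\lambda X_U}\big]\le C\pi^{|F|}b^s\,m(\lambda).
\end{equation}
We use this together with $|Z_i-Z_j|\le Z_i+Z_j$ and $|Z_l-\pi|\le Z_l+\pi$. Factors of these two types, involving distinct units, each contribute $O(\pi)$.

The second lemma is an approximate Stein identity \cite{stein}. Let $\partial_jf$ be the change in $f$ when $z_j$ goes from $0$ to $1$. Let $\bar u=n^{-1}\sum_iu_i$, and put
\[
T=\pi q\sum_i(u_i-\bar u)^2+\pi^2q^2\sum_{i\to l}\partial_lu_i\,\partial_iu_l .
\]
Since $|u_i|\le1/2$, we have $T\le v$ pointwise.

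\begin{lemma}\label{lem:stein}
Let $0\le\lambda\le1/(30b)$, and suppose that $|g^{(s)}(x)|\le M_se^{\lambda x}$ for $s=0,1,2$ and all $x$. Then
\[
\big|\E[Sg(S)]-\E[Tg'(S)]\big|\le Cb\,(M_0+\sqrt v\,M_1+vM_2)\,m(\lambda).
\]
\end{lemma}

\begin{proof}
We may take $v=kq/4+\pi^2q^2N$. Then
\[
k\le8v,\qquad \pi^2N\le4v,\qquad v\le2k^2,\qquad \pi N/n\le b,\qquad (D+1)/n\le b/k .
\]
We suppress the factor $m(\lambda)$ in all error terms. Call an error \emph{acceptable} if it is $O\big(b(M_0+vM_1/k+vM_2)\big)$. This suffices, because $v/k\le\sqrt{2v}$.

Let $S^{ij}$ be the value of $S$ after swapping $Z_i$ and $Z_j$. If $\phi$ depends on neither $z_i$ nor $z_j$, then
\begin{equation}\label{eq:swap}
\E[(Z_i-Z_j)\phi f(S)]=\tfrac12\E\big[(Z_i-Z_j)\phi\,\{f(S)-f(S^{ij})\}\big].
\end{equation}

\textbf{Step 1: The first exchange.} We have $S=n^{-1}\sum_{i\ne j}(Z_i-Z_j)u_i$. The pairs joined by an arrow contribute $O(\pi NM_0/n)$ to $\E[Sg(S)]$, which is acceptable. Let $\sum'$ denote the sum over the other ordered pairs. For these, apply \eqref{eq:swap} and Taylor's theorem.

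With $X=X_{\{i,j\}}$, the remainder for a pair is at most $M_2\E[|Z_i-Z_j|X^2e^{\lambda S+\lambda X}]$. Expand one factor $X$ by its definition and apply \eqref{eq:mom}. This bounds the remainder by $CM_2\pi b(1+\pi|O_i|+\pi|O_j|)$. The total is $O(M_2b(k+\pi^2N))$, which is acceptable. We are left with
\begin{equation}\label{eq:main}
\frac1{2n}{\sum}'\,\E\big[(Z_i-Z_j)u_i(S-S^{ij})g'(S)\big].
\end{equation}

In $S-S^{ij}$, discard the terms indexed by $l\in O_i\cap O_j$. There are at most $DN$ such triples $(i,j,l)$, so this costs $O(\pi^2DNM_1/n)$, which is acceptable. The factor $(Z_i-Z_j)u_i(S-S^{ij})$ then becomes
\begin{equation}\label{eq:three}
(Z_i-Z_j)^2u_i\Big\{u_i-u_j+\sum_{l\in O_i\setminus O_j}(Z_l-\pi)\partial_iu_l-\sum_{l\in O_j\setminus O_i}(Z_l-\pi)\partial_ju_l\Big\}.
\end{equation}

\textbf{Step 2: The second exchange.} Let $|F|\le3$. Let $|\phi|\le C$, and suppose that $\phi$ depends on at most $3D$ coordinates, none of them in $F$. We claim that
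\begin{equation}\label{eq:replace}
\big|\E[(Z^F-\pi^{|F|})\phi\,g'(S)]\big|\le C\pi^{|F|}b\,(M_2+M_1/k).
\end{equation}
By telescoping, it suffices to prove the same bound with $(Z_a-\pi)Z^{F\setminus a}$, for $a\in F$, in place of $Z^F-\pi^{|F|}$. Write $Z_a-\pi=n^{-1}\sum_{c\ne a}(Z_a-Z_c)$ and use \eqref{eq:mom} in each of three cases.
\begin{itemize}
\item If $Z^{F\setminus a}\phi$ does not depend on $z_c$, then \eqref{eq:swap} bounds the term for $c$ by $C\pi^{|F|}bM_2$.
\item Each of the at most $3D$ coordinates of $\phi$ gives at most $C\pi^{|F|}M_1$.
\item Each $c\in F\setminus a$ gives at most $C\pi^{|F|-1}M_1$.
\end{itemize}
Summing and dividing by $n$ proves \eqref{eq:replace}, since $D/n+1/k=b/k$.

\textbf{Step 3: Identifying $T$.} Expand each term of \eqref{eq:three} as a multilinear polynomial in $(Z_i,Z_j)$, or in $(Z_i,Z_j,Z_l)$. It becomes a bounded number of terms $\pi^sZ^F\phi$, with $\phi$ as in Step 2. We have $s+|F|\ge1$ for the part not involving $l$, and $s+|F|\ge2$ for the others.

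By \eqref{eq:replace}, we may therefore average these two or three coordinates as if they were independent Bernoulli$(\pi)$ variables, leaving $g'(S)$ unchanged. The total cost in \eqref{eq:main} is $O\big((k+\pi^2N)\,b(M_2+M_1/k)\big)$, which is acceptable. The three kinds of terms have averages
\[
2\pi q\,u_i(u_i-u_j),\qquad 2\pi^2q^2\,\partial_lu_i\,\partial_iu_l,\qquad -2\pi^2q^2\,\partial_lu_i\,\partial_ju_l .
\]

The third average vanishes unless $j\to l\to i$. At most $DN$ triples have this form, so its contribution is acceptable. Finally, restore the omitted values of $j$ in the first two sums. There are at most $2N$ omitted nonzero terms in the first. In the second there are at most $2D+1$ for each arrow $i\to l$. The cost is $O\big(M_1\{\pi N+\pi^2N(D+1)\}/n\big)$, which is acceptable. What remains is $\E[Tg'(S)]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
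Take $g(x)=e^{\lambda x}$ in Lemma~\ref{lem:stein}. Since $T\le v$, we get $m'/m\le v\lambda+Cb(1+v\lambda^2)$. Integrating proves \eqref{eq:bern}.

For \eqref{eq:gauss}, we first apply Lemma~\ref{lem:read} to $T$. Each coordinate is used by at most $D$ of the $u_i$. Hence $\sum_iu_i^2$, $\sum_iu_i$ and $n\bar u^2$ all have variance $O(Dn)$. Each coordinate is used by at most $2D^2$ of the terms $\partial_lu_i\,\partial_iu_l$, so their sum has variance $O(D^2N)$. It follows that $\E|T-\E T|\le Cb\sqrt v$.

Put $\eta=(b^2/v)^{1/8}$ and $\delta=\eta\sqrt v$. We may assume that $\eta\le1$ and $x\ge\eta$, since otherwise \eqref{eq:gauss} is trivial. If $|g^{(s)}|\le C\delta^{-s-1}$ for $s=0,1,2$, then Lemma~\ref{lem:stein} with $\lambda=0$ gives
\begin{equation}\label{eq:steineq}
\big|\E[Sg(S)]-\E T\cdot\E g'(S)\big|\le Cb\big(\delta^{-1}+\sqrt v\,\delta^{-2}+v\delta^{-3}\big)\le C\eta .
\end{equation}
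If $\E T\le0$, the choice $g(w)=\delta^{-1}\tanh(w/\delta)$ gives $\PP(|S|>\delta)\le C\eta$, which suffices.

Otherwise put $\sigma^2=\E T\le v$, and let $\xi$ be standard normal. Choose a smooth $h$ with values in $[0,1]$ and $|h^{(s)}|\le C\delta^{-s}$ for $s\le3$, such that $h(w)=1$ for $|w|\ge x\sqrt v$ and $h(w)=0$ for $|w|\le x\sqrt v-\delta$. The function
\[
g(w)=\int_0^1\E h'\big(tw+\sigma\sqrt{1-t^2}\,\xi\big)\,dt
\]
satisfies the required derivative bounds. Gaussian integration by parts gives $wg(w)-\sigma^2g'(w)=h(w)-\E h(\sigma\xi)$. So \eqref{eq:steineq} yields $\E h(S)\le2(1-\Phi(x-\eta))+C\eta$, and \eqref{eq:gauss} follows.
\end{proof}

\subsection{Sharp constants for general networks}\label{app:sharp}

By Theorem~\ref{thm:explicit} and $|\hp-\psi|\le1$, the smallest valid half-width around $\hp$ is always at most $C\sqrt{VL}$. So we may define $\varepsilon(t)$ as its largest relative excess, in either part of Theorem~\ref{thm:sharp}, over all parameters with $VL\le t$. It remains to prove the theorem with a factor $1+o(1)$ along an arbitrary sequence of experiments with $VL\to0$. Put
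\[
\beta=1+\pi d,\qquad v=(kq)^2V=kq/4+\pi^2q^2nd,\qquad \lambda=\sqrt{2L/v}.
\]
Then $k\to\infty$, and
\begin{equation}\label{eq:basic}
k\beta/8\le v\le k\beta,\qquad \lambda\beta\asymp\sqrt{VL}\to0,\qquad \sum_i\pi^2\deg(i)\le8v .
\end{equation}

Call a random variable $Y$ \emph{negligible} if $\log\E e^{p\lambda|Y|}=o(L)$ for every fixed $p>0$. Sums of boundedly many negligible variables are negligible, by H\"older's inequality. It suffices to check that $\E e^{p\lambda|Y|}\le Ce^{o(L)}$ for every $p$, with $C$ independent of $p$. Indeed, one can apply this bound with a much larger $p$, and then use Jensen's inequality and $L\ge\log2$. By Lemma~\ref{lem:partial}, if $|A|=o(n)$ then $\Xi_A$ is negligible. If also $\pi^2N(A)=o(v)$, then $S_A$ is negligible.

For a set $G$, let $\pi_G$ be its treated fraction, and put $S_G^\circ=\sum_{i\in G}(Z_i-\pi_G)u_i$. Then $|S_G-S_G^\circ|\le|\Xi_G|=|\Xi_{G^c}|$.

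Suppose that $|G|=(1-o(1))n$, and that $\pi\deg(i)\le b$ on $G$ for some $b\ge1$. Then $\pi_G\le(1+o(1))\pi$, and hence $\pi_G(1-\pi_G)\le(1+o(1))\pi q$. So, conditionally on $Z_{G^c}$ and after swapping the arms if necessary, Proposition~\ref{prop:bounded} applies to $S_G^\circ$ with $b$ and $v$ replaced by
\begin{equation}\label{eq:cond}
3b\qquad\text{and}\qquad(1+o(1))\big(kq/4+\pi^2q^2N(G)\big).
\end{equation}
If $\pi_G\in\{0,1\}$, then $S_G^\circ=0$ and there is nothing to bound.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
\textbf{Step 1: A gap in the degrees.} Let the integer $K\to\infty$ so slowly that $K^{3K+6}\lambda\beta\to0$. By the pigeonhole principle, there is $b=K^{3s}\beta$, with $1\le s\le K$, such that the units with $b<\pi\deg(i)\le K^3b$ have total degree at most $2nd/K$. Partition the units into $A_0,A_1,A_2,A_3$ according to whether $\pi\deg(i)$ lies in
\[
[0,b],\qquad(b,K^3b],\qquad(K^3b,K/\lambda],\qquad(K/\lambda,\infty).
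\]
We have $K^6\lambda b\to0$ and $v/b\le k/K^3$. By \eqref{eq:basic},
\[
|A_0^c|=o(n),\qquad \pi|A_2|\le\frac{8v}{K^3b}\le\frac{8k}{K^6},\qquad \lambda\pi|A_3|\le\frac{16L}K .
\]
Thus $\Xi_{A_0^c}$ and $S_{A_1}$ are negligible. So is $S_{A_3}$, because $|S_{A_3}|\le|\Xi_{A_3}|+2\pi|A_3|$.

\textbf{Step 2: Subsampling the units of high degree.} Put $M=K^2b$. Given $Z$, form $W\subseteq A_2$ by independently including each treated unit with probability $1/M$ and each control with probability $\pi/(qM)$. Then
\[
R:=qM\sum_{l\in W}(2Z_l-1)u_l\qquad\text{satisfies}\qquad\E[R\mid Z]=S_{A_2}.
\]
Given $Z$, unit $l$ is included with probability at most $(Z_l+2\pi)/M$. So $\PP(U\subseteq W)\le(3\pi/M)^{|U|}$ for every $U$. For constants $c_l\in[0,1]$, this gives
\begin{equation}\label{eq:W}
\E\exp\Big(\sum_{l\in W}c_l\Big)\le\exp\Big(\frac{6\pi}M\sum_{l\in A_2}c_l\Big).
\end{equation}
Let $F$ be the set of units in $A_0$ that send an arrow into $W$. Since $|F|\le\sum_{l\in W}\deg(l)$, the choice $c_l=\lambda\pi\deg(l)/K$ gives
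\begin{equation}\label{eq:F}
\E\exp\big(\lambda\pi|F|/K\big)\le\exp\Big(\frac{48\lambda v}{K^3b}\Big)\le\exp\big(48\lambda k/K^6\big).
\end{equation}

Let $\cB=\{|F|>n/K\}$. By \eqref{eq:F}, eventually $\PP(\cB)\le\exp(-\lambda k/(2K^2))$. This tends to zero, because $\lambda k\ge2L/(\lambda\beta)$. Next, $|R|\le M|W|$, so \eqref{eq:W} gives $\E e^{2p\lambda|R|}\le\exp(96p\lambda k/K^6)$ for fixed $p$. By Cauchy--Schwarz, eventually $\E[e^{p\lambda|R|}\one_\cB]\le1$. Thus $R\one_\cB$ is negligible.

Put $(F',R')=(F,R)$ off $\cB$ and $(F',R')=(\emptyset,0)$ on $\cB$. Let $G=A_0\setminus F'$. Then $G$ is determined by $W$, its size is $(1-o(1))n$, and $R'$ is a function of $(W,Z_{G^c})$.

\textbf{Step 3: The units in $F'$ are negligible.} Given $(W,Z_{A_0^c})$, the set $A_0$ is completely randomized with $\pi_{A_0}\le2\pi$, and $F'$ is fixed. Centering at $\pi_{A_0}$ instead of $\pi$ changes $S_{F'}$ and $\Xi_{F'}$ by at most $|\Xi_{A_0^c}|$, which is negligible.

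Let $Y$ be either recentered sum. Since $\pi N(F')\le b|F|$, Lemma~\ref{lem:partial} bounds the conditional expectation of $e^{p\lambda|Y|}$ by $C\exp(Cp^2\lambda^2b\pi|F|)$. Raise \eqref{eq:F} to the power $Cp^2\lambda bK\le1$ and use Jensen's inequality. This gives $\E e^{p\lambda|Y|}\le C\exp(Cp^2L/K^2)$. So $S_{F'}$ and $\Xi_{F'}$ are negligible, and hence so is $S_G-S_G^\circ$.

Combining Steps 1--3, there is a negligible $Y_0$ such that
\begin{equation}\label{eq:decomp}
S=\E\big[S_G^\circ+R'+Y_0\mid Z\big].
\end{equation}

\textbf{Step 4: Adding the two variances.} Fix $p>1$. Given $(W,Z_{G^c})$, the set $G$ is completely randomized. By \eqref{eq:bern} and \eqref{eq:cond},
\begin{equation}\label{eq:low}
\log\E\big[e^{p\lambda S_G^\circ}\mid W,Z_{G^c}\big]\le\frac{p^2\lambda^2}2\Big(\frac{kq}4+\pi^2q^2N(A_0)\Big)+o(L),
\end{equation}
where the $o(L)$ term is deterministic.

To bound $R'$, let $\PP_\pi$ be the law under which the $Z_i$ are independent Bernoulli$(\pi)$ variables and $W$ is drawn from $Z$ as before. Our law is $\PP_\pi$ conditioned on $\sum_iZ_i=k$. Under $\PP_\pi$ and given $(W,Z_{G^c})$, the coordinates in $G$ remain independent Bernoulli$(\pi)$. So the density of $(W,Z_{G^c})$ under $\PP$, relative to $\PP_\pi$, is at most
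\[
\frac{\max_j\PP\{\mathrm{Bin}(|G|,\pi)=j\}}{\PP\{\mathrm{Bin}(n,\pi)=k\}}=1+o(1),
\]
by Stirling's formula. Hence $\E e^{p\lambda R'}\le\PP(\cB)+(1+o(1))\E_\pi e^{p\lambda R}$.

Under $\PP_\pi$, the units of $A_2$ join $W$ independently with probability $2\pi/M$. Given $W$ and $Z_{W^c}$, the signs $2Z_l-1$ for $l\in W$ are independent and uniform. Apply Lemma~\ref{lem:signs} with $f_l=2u_l$, $\gamma=2$ and $\theta=p\lambda qM/2$. Here $\theta\to0$, so $\zeta\sim\theta^2/2$. Averaging over $W$, and using that the arrows in each term of $\cM$ are vertex-disjoint,
\begin{align*}
\log\E_\pi e^{p\lambda R}&\le\frac{2\pi|A_2|}M\big(e^{\theta^2/2}-1\big)+\zeta\Big(\frac{2\pi e^{\theta^2/2}}M\Big)^2N(A_2)\\
&\le\frac{p^2\lambda^2}2\pi^2q^2N(A_2)+o(L).
\end{align*}
The first term on the right is $O(\lambda^2M\pi|A_2|)=O(L/K)$.

Since $N(A_0)+N(A_2)\le nd$, this bound and \eqref{eq:low} give
\[
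\log\E e^{p\lambda(S_G^\circ+R')}\le p^2\lambda^2v/2+o(L)=p^2L+o(L).
\]
Apply Jensen's and H\"older's inequalities to \eqref{eq:decomp}, and then let $p\downarrow1$. We get $\log\E e^{\lambda S}\le(1+o(1))L$. Since $\lambda\sqrt{2vL}=2L$, for each fixed $\eta>0$ we eventually have
\[
\PP\big(S>(1+\eta)\sqrt{2vL}\big)\le e^{-L}=\alpha/2 .
\]
The same holds for $-S$. Dividing by $kq$ proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
If $\alpha\to0$, then $c_\alpha\sim\sqrt{2L}$ and (i) applies. By passing to subsequences, we may therefore assume that $L$ is bounded.

Let $K\to\infty$ with $K^2V\to0$. Put $A=\{i:\pi\deg(i)>K\beta\}$ and $G=A^c$. Then $|A|\le2n/K$. Either degree condition gives $N(A)\le d|A|$, so $\pi^2N(A)=o(v)$. Thus $S-S_G^\circ$ is negligible, and in particular it is $o_\PP(\sqrt v)$.

Apply \eqref{eq:gauss} conditionally on $Z_A$, using \eqref{eq:cond} with $b=K\beta$. Here $b^2/v\asymp K^2V\to0$. For each fixed $\eta>0$,
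\[
\PP\big(|S|>(c_\alpha+2\eta)\sqrt v\big)\le2\big(1-\Phi(c_\alpha+\eta)\big)+o(1).
\]
The right side is eventually less than $\alpha$.
\end{proof}

\section{Proof of the lower bound}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $m=d+1$, $b=1+\pi m$, $v=(kq)^2V$ and $\tau=(VL)^{-1/4}$. Then $m/n\le V\to0$, $v\asymp kb$ and $b^2/v\asymp V$. Define
\[
g(j)=qj+\pi(m-j),\qquad a(j)=\min\{g(j),\tau b\}.
\]
We consider parameters $|\mu|\le\rho c_\alpha$, with $\rho$ fixed, and write $\theta=\mu/(2\sqrt v)$. In this range, $|\theta|\tau b=O((VL)^{1/4})\to0$.

\textbf{Step 1: A prior on $\mathcal Y_d$.} Choose $\lfloor n/m\rfloor$ disjoint groups of size $m$ uniformly at random, independently of $Z$. Give any remaining units the outcome $0$. For each group $c$, independently draw a uniform sign $s_c$ and a uniform variable $U_c\in[0,1]$. Set
\[
B_c(j)=\begin{cases}\operatorname{sign}(\theta)&\text{if }U_c<|\theta|a(j),\\ s_c(-1)^j&\text{otherwise,}\end{cases}
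\qquad y_i(z)=\frac{1+(2z_i-1)B_c(j_c(z))}2\quad(i\in c),
\]
where $j_c(z)$ is the number treated in group $c$. Write $J_c=j_c(Z)$.

Given $Z$ and the groups, the observed outcomes are determined by the independent signs $B_c(J_c)$, which have means $\theta a(J_c)$. Group $c$ contributes
\begin{equation}\label{eq:contrib}
\frac1{2n}\big\{mB_c(J_c)+J_cB_c(J_c-1)+(m-J_c)B_c(J_c+1)\big\}
\end{equation}
to $\psi$. So the conditional mean of $\psi$ is $\kappa\theta$, where
\[
\kappa=\frac1{2n}\sum_c\big\{ma(J_c)+J_ca(J_c-1)+(m-J_c)a(J_c+1)\big\}.
\]
Also put $I=\sum_ca(J_c)^2$.

\textbf{Step 2: The sizes of $I$ and $\kappa$.} Whatever the design, the counts $J_c$ have the same joint law as under complete randomization with fixed groups. Each has mean $\pi m$ and variance $(1+o(1))m\pi q$. Hence
\[
\E g(J_c)^2\sim m\pi q(1+4d\pi q)=4vm/n,\qquad \E g(J_c)^3\le C\pi mb^2 .
\]
Truncation changes $\E I$ by $O(kb/\tau)=o(v)$, so $\E I\sim4v$. Lemma~\ref{lem:read} gives $\Var I\le2\tau^2b^2\E I=o(v^2)$.

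With $g$ in place of $a$, a summand of $\kappa$ equals $2mg(J_c)+(q-\pi)(m-2J_c)$. This has mean $m(1+4d\pi q)$. Truncation changes the summand by at most $2m(g(J_c)+1)^2/(\tau b)$, which has mean $O(mb/\tau)$. The second moment of the summand is $O(m^2b^2)$. Hence $\E\kappa\sim(1+4d\pi q)/2=2v/(kq)\asymp b$, and Lemma~\ref{lem:read} gives $\Var\kappa=O(b^2m/n)=o(b^2)$.

There is therefore an event $\mathcal E$, determined by $Z$ and the groups, such that $\PP(\mathcal E)\to1$ and, uniformly on $\mathcal E$,
\[
I\sim4v,\qquad \kappa\theta=(1+o(1))\,\mu\sqrt V .
\]

\textbf{Step 3: Reduction to an interval for $\mu$.} The contribution \eqref{eq:contrib} is at most $m/n\le V$ in absolute value. It vanishes unless $U_c<|\theta|\tau b$. So the conditional variance of $\psi$ is $O(V(VL)^{1/4})$. By Bernstein's inequality, for some $c>0$,
\[
\PP\big(|\psi-\kappa\theta|>(VL)^{1/16}\sqrt{VL}\ \big|\ Z,\text{groups}\big)\le2\exp\{-cL(VL)^{-1/8}\}=o(\alpha).
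\]

Let $\PP_\mu$ be the law, conditional on $\mathcal E$, of $Z$, the groups, the observed signs and the randomization of $\cC$. Recall that $c_\alpha\asymp\sqrt L$. Rescaling $\cC$ by $1/\sqrt V$ and enlarging it by $o(c_\alpha)$ gives an interval $\cC'$ such that, uniformly over $|\mu|\le\rho c_\alpha$,
\[
\PP_\mu(\mu\notin\cC')\le(1+o(1))\alpha,\qquad \E_\mu|\cC'|\le(1+o(1))\sup_y\E|\cC|/\sqrt V+o(c_\alpha).
\]
It remains to show that $\sup_\mu\E_\mu|\cC'|\ge(2-o(1))c_\alpha$ as $n\to\infty$ and then $\rho\to\infty$.

The density of $\PP_\mu$ relative to $\PP_0$ is $p_\mu=\prod_c\{1+\theta a(J_c)B_c(J_c)\}$. Expanding the logarithm gives, uniformly,
\[
\log p_\mu=\mu\Lambda-\mu^2/2+o(c_\alpha^2),\qquad \Lambda:=\frac1{2\sqrt v}\sum_ca(J_c)B_c(J_c).
\]
By passing to subsequences, we need only consider the following two cases.

\textbf{Step 4: The case $\alpha\to0$.} Fix $\eta\in(0,1)$, and let $|\mu|\le(1-\eta)c_\alpha$. Then
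\[
\PP_0(\mu\notin\cC')\le e^{(1-\eta)c_\alpha^2/2}\,\PP_\mu(\mu\notin\cC')+\PP_0\big(-\log p_\mu>(1-\eta)c_\alpha^2/2\big).
\]
The first term tends to zero because $\alpha\le e^{-c_\alpha^2/2}$. The second tends to zero because $\E_0\Lambda^2\to1$ and $c_\alpha\to\infty$. Both limits are uniform in $\mu$. Integrating over $\mu$, as in \cite{pratt}, gives $\E_0|\cC'|\ge(2-2\eta-o(1))c_\alpha$.

\textbf{Step 5: The case $\alpha\to\alpha_0>0$.} Let $\varphi$ be the standard normal density, and put $t=\varphi(c_{\alpha_0})$. Fix $w>0$, take $\rho$ so large that $[-w,w]$ lies in the parameter range, and put $\bar p=\int_{-w}^wp_\mu\,d\mu$. Then
\begin{align*}
\int_{-w}^w\big\{\PP_\mu(\mu\in\cC')-t\,\E_\mu|\cC'|\big\}\,d\mu
&\le\E_0\int_{-w}^w\one\{\mu\in\cC'\}\,(p_\mu-t\bar p)\,d\mu\\
&\le\int_{-w}^w\E_\mu\big(1-t\bar p/p_\mu\big)_+\,d\mu .
\end{align*}
Under $\PP_\mu$, Lindeberg's theorem shows that $\Lambda-\mu$ converges in law to a standard normal variable $\xi$. For $|\mu|\le w-r$,
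\[
\bar p/p_\mu\ge(1-o(1))\int_{-r}^re^{s(\Lambda-\mu)-s^2/2}\,ds .
\]
Divide the previous inequality by $2w$, and let $n\to\infty$, then $w\to\infty$, and then $r\to\infty$. Since $\int_{\mathbb R}e^{s\xi-s^2/2}ds=1/\varphi(\xi)$, the right side has upper limit at most
\[
\E\big(1-t/\varphi(\xi)\big)_+=1-\alpha_0-2tc_{\alpha_0}.
\]
The left side is at least $1-\alpha_0-t\sup_\mu\E_\mu|\cC'|-o(1)$. Hence $\sup_\mu\E_\mu|\cC'|\ge2c_{\alpha_0}-o(1)$, as required.
\end{proof}

\section{An auxiliary result}

The following is a special case of the Brascamp--Lieb inequalities for random permutations in \cite{cll,bclm}. We include the semigroup proof from that line of work.

\begin{lemma}\label{lem:read}
Let $Z$ be completely randomized. Let $f_a$ be finitely many functions of $Z$, and suppose that each coordinate is used by at most $r\ge1$ of them. Then
\[
\log\E e^{\sum_af_a}\le\frac1{2r}\sum_a\log\E e^{2rf_a}
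\qquad\text{and}\qquad
\Var\Big(\sum_af_a\Big)\le2r\sum_a\Var f_a .
\]
\end{lemma}

\begin{proof}
Let $\mathcal Lf=\sum_\sigma(f\circ\sigma-f)$, where $\sigma$ ranges over all transpositions. Put $g_a=e^{t\mathcal L}e^{2rf_a}$ and $G=\prod_ag_a^{1/(2r)}$. The operator $\mathcal L$ commutes with permutations. So $g_a$ is invariant under transpositions of coordinates that $f_a$ does not use.

For each $\sigma$, at most $2r$ of the ratios $g_a\circ\sigma/g_a$ therefore differ from one. The arithmetic--geometric mean inequality gives
\[
\frac{G\circ\sigma}G-1\le\frac1{2r}\sum_a\Big(\frac{g_a\circ\sigma}{g_a}-1\Big).
\]
Summing over $\sigma$ yields $\mathcal LG\le\partial_tG$, so $\E G$ is nondecreasing in $t$. Comparing $t=0$ with $t\to\infty$ proves the first inequality. For the second, replace $f_a$ by $s(f_a-\E f_a)$ and let $s\to0$.
\end{proof}

\end{document}
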